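\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}

\title{$R$-equivalence for rationally connected fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

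\begin{document}

\begin{abstract}
Over the field of algebraic Laurent series with algebraically closed residue
field of any characteristic, we prove that $R$-equivalence lifts along
separably rationally connected fibrations. In particular it is trivial on
iterated conic bundles and del Pezzo fibrations of degree at least four. If the
residue field is uncountable, we also prove that every smooth projective
separably rationally connected variety has either one $R$-equivalence class or
uncountably many.
\end{abstract}

\maketitle

\section{Introduction}

Once a projective variety $X$ over a field $K$ is known to have rational
points, one would like to know how these points are related to each other.
Following Manin, two points of $X(K)$ are \emph{$R$-equivalent} if they are
joined by a chain of $K$-morphisms $\PP^1\to X$, and $X$ is \emph{$R$-trivial}
if the set of classes $X(K)/R$ has exactly one element. The natural candidates
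for this property are the \emph{separably rationally connected} varieties.
These are the ones which admit, over $\bar K$, a \emph{very free} curve, that is,
a morphism $f:\PP^1\to X$ with $f^*T_X$ ample. In this paper an
\emph{SRC variety} is a smooth, projective, geometrically integral and separably
rationally connected variety. The basic existence theorem is due to Graber,
Harris and Starr in characteristic zero, and to de Jong and Starr in general.

\begin{thm}[\cite{GHS03}, \cite{dJS03}]\label{ghs}
An SRC variety over the function field of a curve over an algebraically closed
field has a rational point.
\end{thm}

Fix an algebraically closed field $k$ of characteristic $p\ge 0$. We are mainly
interested in the case $p>0$. Put $\hK=k((t))$, and let $K\subset\hK$ be the
subfield of series algebraic over $k(t)$. It is the fraction field of the
henselian local ring at a closed point of any smooth $k$-curve, and it is a
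$C_1$ field. An SRC variety $X$ over $K$ has a point by Theorem~\ref{ghs}, and
$X(K)/R=X(\hK)/R$ (see \S\ref{sec:veryfree}). So everything below can be read
over either field. Colliot-Th\'el\`ene has asked whether SRC varieties over $C_1$
fields are $R$-trivial \cite[\S10]{CT11}. The local case of his question is the
following.

\begin{ques}\label{question}
Is every SRC variety over $K$ $R$-trivial? Is $X(K)/R$ at least finite?
\end{ques}

Over locally compact fields finiteness is a theorem of Koll\'ar \cite{Kol99},
but his proof uses compactness. Positive answers to Question~\ref{question} in
the literature include
\begin{itemize}
\item varieties with a smooth model whose special fiber is SRC \cite{Kol04},
\item conic bundles with few degenerate fibers \cite{CTS87},
\item low degree complete intersections, for $p=0$ \cite{Pir12},
\item del Pezzo surfaces of degree $4$ for $p\neq 2,5$, and certain cubic
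surfaces for $p=0$ \cite{Tia15},
\item isotrivial families, and more generally varieties with equivariant
potentially good reduction, for $p=0$ \cite{TZ19}.
\end{itemize}
Our first result says that $R$-equivalence has the path lifting property.

\begin{thm}\label{thm:lift}
Let $\pi:X\to Z$ be a morphism of SRC varieties over $K$ whose generic fiber is
an SRC variety. Let $x\in X(K)$, and let $z\in Z(K)$ be $R$-equivalent to
$\pi(x)$. Then $x$ is $R$-equivalent to a $K$-point of the fiber $X_z$.

In particular, if $Z$ is $R$-trivial and a single fiber $X_z$, $z\in Z(K)$, is
$R$-trivial, then $X$ is $R$-trivial.
\end{thm}

The fiber $X_z$ is allowed to be singular. Note that a rational curve in $Z$
need not lift to $X$, because its function field is no longer $C_1$. This
already happens for conic bundles. The theorem answers
Question~\ref{question} in the following cases, with no condition on $p$ or on
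the degenerate fibers.

\begin{cor}\label{cor:trivial}
An SRC variety $X$ over $K$ is $R$-trivial in each of the following cases.
\begin{enumerate}
\item There is a tower $X=X_m\to\dots\to X_0=\Spec K$ of SRC varieties in which
every generic fiber is a smooth quadric of positive dimension, a Severi--Brauer
variety, or a smooth del Pezzo surface of degree at least $4$.
\item $X$ is fibered as in Theorem~\ref{thm:lift} over an $R$-trivial variety,
and the fiber over one $K$-point has a smooth projective model over $k[[t]]$
with SRC special fiber.
\item $X$ is a surface which is not birational to a del Pezzo surface of Picard
rank one and degree at most $3$.
\end{enumerate}
\end{cor}

For instance, let $X\subset\PP^1\times\PP^n$ be a smooth hypersurface of
bidegree $(a,d)$, with $a$ arbitrary. If one fiber over $\PP^1(K)$ reduces
modulo $t$ to an SRC hypersurface, then $X$ is $R$-trivial, however bad the
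reduction of $X$ is elsewhere.

Our second result applies to all SRC varieties. Say that $x,y\in X(K)$ are
\emph{joined by a constant curve} if there are a smooth projective connected
curve $T$ over $k$, points $a,a'\in T(k)$ and a $K$-morphism $f:T_K\to X$ with
$f(a)=x$ and $f(a')=y$.

\begin{thm}\label{thm:dichotomy}
Let $X$ be an SRC variety over $K$.
\begin{enumerate}
\item Any two points of $X(K)$ are joined by a chain of constant curves.
\item If $k$ is uncountable, then either $X$ is $R$-trivial, or $X(K)/R$ has the
cardinality of $k$.
\end{enumerate}
\end{thm}

Thus for uncountable $k$ the two halves of Question~\ref{question} are
equivalent, variety by variety. We have not been able to exclude the second
alternative in (2), so we do not settle Question~\ref{question} in general. By
(1), what remains is exactly to show that two points joined by a constant curve
are $R$-equivalent.

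Both theorems come from a description of local $R$-equivalence by degenerations
of global sections. Let $B$ be a smooth projective connected $k$-curve, let
$F=k(B)$, and let $t\in F$ be a uniformizer at a point $b\in B$, so that
$F\subset K$. There are inclusions
\[
k((u))(B)\subset\Frac k[[u,t]]\subset k((u))((t)).
\]
For a point $\xi$ over one of the first two fields, $\xi|_{u=0}$ denotes its
specialization for the $u$-adic valuation.

\begin{thm}\label{thm:limit}
Let $X\subset\PP^r_F$ be an SRC variety and $x\in X(\hK)$. There is an integer
$N(x)$ such that for $N\ge N(x)$ and $y\in X(F)$ the following are equivalent.
\begin{enumerate}
\item $y$ is $R$-equivalent to $x$ over $\hK$.
\item $y=\xi|_{u=0}$ for some $\xi\in X(k((u))(B))$ with $\xi\equiv x \bmod t^N$.
\item $y=\xi|_{u=0}$ for some $\xi\in X(\Frac k[[u,t]])$ with
$\xi\equiv x\bmod t^N$.
\end{enumerate}
\end{thm}

In other words, when sections with a fixed jet at $b$ degenerate and a bubble
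forms over $b$, the jet may change, and the possible changes are exactly the
$R$-equivalences. The proof uses one patching statement twice, with the roles of
$u$ and $t$ exchanged. It needs no good model of $X$ at $b$, so neither wild
ramification nor resolution of singularities plays a role.

\begin{rem}\label{rem:credit}
Several ingredients are not new. Our patching statement combines the comb
smoothing of Koll\'ar, Miyaoka and Mori \cite{KMM92} with the field patching of
Harbater and Hartmann \cite{HH10}. That local $R$-equivalence can be used to
change the jets of a section, which is the implication
$(1)\Rightarrow(2)$ above, goes back to Roth and Starr \cite{RS09}. Keeping a
local degeneration fixed to high order, and compensating by positivity
elsewhere, is also the method of J.~Xu and Z.~Xu \cite{XX26}. We use weak
approximation for SRC varieties, conjectured over $\mathbb{C}$ by Hassett and
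Tschinkel \cite{HT06}. According to \cite{XX26}, Starr and Tian have proved it
in all characteristics, by a local--global principle for deformations. Their
manuscript is unpublished, so we prove the case we need in the Appendix.
Finally, lifting a degeneration of covers is the method of \cite{GHS03}. It is
used in \cite{TZ19} to connect fixed points of a tame cyclic group and in
\cite{TX26} to prove the vanishing of cohomology classes. Our proof of
Theorem~\ref{thm:dichotomy} is of this kind.
\end{rem}

\section{Preliminary results}

We write $\sim$ for $R$-equivalence over $\hK$. For a field $k'\supset k$, we
denote by $k'(B)\subset k'((t))$ the function field of $B_{k'}$. Two points of
$\PP^r(k'((t)))$ are \emph{congruent modulo $t^N$} if they have the same image
in $\PP^r(k'[t]/t^N)$. The field $K$ is the filtered union of fields $F=k(B)$ as
above, so any finite amount of data over $K$ is defined over one of them.

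\subsection{Very free curves}\label{sec:veryfree}

\begin{lem}[Koll\'ar]\label{lem:kollar}
Let $X$ be an SRC variety of dimension $n$ over $\hK$ and let $x\in X(\hK)$.
\begin{enumerate}
\item The $R$-equivalence class of $x$ is open. Each of its points is
$g(\infty)$ for a single $\hK$-morphism $g:\PP^1\to X$ with $g(0)=x$.
\item There are very free $\hK$-curves $f_1,\dots,f_n$ with $f_i(0)=x$ whose
derivatives at $0$ form a basis of $T_xX$.
\item If $X$ has a smooth projective model over $k[[t]]$ with SRC special fiber,
then $X$ is $R$-trivial.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), and for the existence of one very free $\hK$-curve $f$ with $f(0)=x$,
see \cite{Kol99} and \cite{Kol04}. These results hold over any large field, in
particular over $\hK$. Since $H^1(f^*T_X(-2))=0$, the derivative map
$\Hom(\PP^1,X;0\mapsto x)\to T_xX$ is smooth at $f$. Its image on $\hK$-points
near $f$ is therefore open and contains a basis. This gives (2). For (3), join
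the reductions of two points by a very free curve \cite[IV.3.9]{Kol96} and lift
it by Hensel's lemma.
\end{proof}

By Greenberg's theorem \cite{Gre66}, the $K$-points of a scheme of finite type
over $K$ are dense in its $\hK$-points. Applying this to $X$ and to the schemes
of morphisms $\PP^1\to X$, we deduce from (1) that $X(K)/R=X(\hK)/R$ for an SRC
variety over $K$. It also follows that every class is Zariski dense, and hence
that $R$-triviality is a birational invariant of SRC varieties over $K$.

\subsection{Families of sections}

Let $X\subset\PP^r_F$ be a projective variety. For a finite dimensional
$k$-subspace $V\subset F$, let $Q_V$ be the projective $k$-scheme of nonzero
tuples $q\in V^{r+1}$, up to scalar, which satisfy the equations of $X$. A point
of $Q_V(k')$ represents a point of $X(k'(B))$, and every point of $X(k'(B))$ is
represented for some $V$. If $q\in Q_V(k[[u]])$ represents $\xi$, then its
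reduction represents $\xi|_{u=0}$. A morphism $q:T\to Q_V$ from a smooth
projective $k$-curve defines a morphism $T_F\to X$, whose value at $a\in T(k)$
is the point represented by $q(a)$.

\begin{lem}\label{lem:constructible}
Let $x\in X(\hK)$ and $N\ge1$. The locus $Q_V(x,N)\subset Q_V$ of points
congruent to $x$ modulo $t^N$ is constructible. Consequently:
\begin{enumerate}
\item If a point of $X(k'(B))$ is congruent to $x$ modulo $t^N$, for some
$k'\supset k$, then so is a point of $X(F)$. The same holds for simultaneous
congruences at finitely many places.
\item A point $y\in X(F)$ satisfies condition (2) of Theorem~\ref{thm:limit} if
and only if, for some $V$, it is represented by a $k$-point of the closure of
$Q_V(x,N)$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $x$ by a primitive vector over $k[[t]]$. The minimum $e$ of the orders
of the $q_i$ at $b$ defines a finite stratification of $Q_V$. On each stratum
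the congruence is the closed condition $q\wedge x\equiv0\bmod t^{e+N}$. Now (1)
holds because a nonempty constructible set has a $k$-point. For (2), a $k$-point
lies in the closure of a constructible set exactly when it is the reduction of a
$k[[u]]$-point whose generic point is in the set.
\end{proof}

\subsection{Patching with teeth}\label{sec:patching}

Let $C$ be a smooth projective connected $k$-curve and $s$ a variable. Put
$\cF=k((s))(C)$. Let $\OO\subset\cF$ be the local ring of
$C\times\Spec k[[s]]$ at the generic point of the closed fiber. For a nonempty
affine open set $U\subset C$, and a closed point $P\in C$ with local parameter
$w$, put
\[
A_U=\OO_C(U)[[s]],\qquad A_P=k[[w,s]],\qquad A_P^\circ=k((w))[[s]].
\]
Denote their fraction fields by $\cF_U$, $\cF_P$ and $\cF_P^\circ$. We need the
following fact (\cite[\S6]{HH10}, \cite[\S3]{HHK15}).

\begin{prop}\label{prop:fields}
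Let $a_U\in\cF_U$, and let $a_P\in\cF_P$ for $P\in C\setminus U$. If $a_U=a_P$
in $\cF_P^\circ$ for all these $P$, then these elements come from one element
of $\cF$.
\end{prop}

Let $Y$ be a projective $\cF$-variety of dimension $n$. A \emph{chart} of $Y$ is
an open subscheme, presented in $\Aff^n\times\Aff^m$ by $m$ equations
\begin{equation}\label{eq:chart}
y'=\ell(y)+sH(y,y'),
\end{equation}
where $\ell$ is affine linear, $H$ is polynomial, and all coefficients are in
$\OO$. Let $A$ be an $s$-adically complete domain containing the coefficients.
For each $y\in A^n$, \eqref{eq:chart} has a unique solution $y'\in A^m$. We say
that the resulting point of $Y$ \emph{lies in the chart} and has
\emph{coordinates} $y$. This applies to $A_P^\circ$ for all $P$, to $A_P$ for
almost all $P$, and to $A_U$ for $U$ small enough. A point of $Y(\cF_P)$ lies in
the chart if its image in $Y(\cF_P^\circ)$ does.

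\begin{defn}\label{def:tooth}
A \emph{tooth} of the chart at $P$, with \emph{direction} $v\in k^n$, is a map
\[
\Theta:A_P^n\times k[[s]]\to(A_P^\circ)^n,\qquad
\Theta(h,\epsilon)=h+\frac{\epsilon}{w}\,\tilde v+s\,\rho(h,\epsilon),
\]
such that
\begin{enumerate}
\item $\tilde v\in k[[w]]^n$ has constant term $v$, and $\rho$ does not increase
$s$-adic distances;
\item every value of $\Theta$ is the coordinate vector of a point of $Y(\cF_P)$
lying in the chart.
\end{enumerate}
The chart is \emph{flexible} if for almost all $P$ the directions of the teeth
at $P$ span $k^n$.
\end{defn}

We will use the following rescaling twice. Let $A$ be a domain and
$0\ne\delta\in A$. Consider equations $z'=\ell(z)+H(z,z')$ with coefficients in
$\delta^{-a}A$, where $a\ge0$, $\ell$ is linear and $H$ has only terms of degree
at least two. For $c>a$, the substitution
\begin{equation}\label{eq:rescale}
z=\delta^{c+a}h,\qquad z'=\delta^{c}h'
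\end{equation}
turns them into $h'=\delta^a\ell(h)+\delta H_c(h,h')$, where $H_c$ has
coefficients in $A$.

\begin{lem}\label{lem:perturb}
Let $\xi\in Y(\cF_P)$ lie in a chart, with coordinates $y$. Let $\mathcal V$ be
a $w$-adic neighborhood of $\xi$ in $Y(k((s))((w)))$. There is
$\Delta\in A_P\setminus sA_P$ such that, for every $h\in A_P^n$, the point with
coordinates $y+\Delta h$ belongs to $Y(\cF_P)\cap\mathcal V$.
\end{lem}

\begin{proof}
The ring $\cF_P\cap A_P^\circ$ is the localization of $A_P$ at $(s)$. It contains
the entries of $\xi=(y,y')$ and the coefficients of \eqref{eq:chart}. The
Jacobian matrix of \eqref{eq:chart} with respect to $y'$ is the identity modulo
$s$, so at $\xi$ it is invertible over this ring. Move $\xi$ to the origin and
multiply by the inverse of this matrix. The equations take the form considered
above, for some $\delta\in wA_P\setminus sA_P$. Apply \eqref{eq:rescale}. As
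$A_P$ is $\delta$-adically complete, each $h\in A_P^n$ gives a solution
$h'\in A_P^m$. Thus $(y+\delta^{c+a}h,\,y'+\delta^ch')$ is a point of $Y(\cF_P)$
lying in the chart. It differs from $\xi$ by elements of $w^cA_P$, so it is in
$\mathcal V$ if $c$ is large. Take $\Delta=\delta^{c+a}$.
\end{proof}

\begin{thm}[Patching]\label{thm:patch}
Fix a flexible chart of $Y$. Let $S\subset C$ be a nonempty finite set such that
the coefficients of the chart are regular at all points of $C\setminus S$. For
$P\in S$, let $\xi_P\in Y(\cF_P)$ lie in the chart, and let $\mathcal V_P$ be a
neighborhood of $\xi_P$ in $Y(k((s))((w)))$. Then there is a point of $Y(\cF)$
which lies in the chart and in every $\mathcal V_P$.
\end{thm}

\begin{proof}
Let $y_P$ be the coordinates of $\xi_P$, and choose $\Delta_P$ by
Lemma~\ref{lem:perturb}. Let $m_P$ be the order in $w$ of $\Delta_P\bmod s$.
Start with the vector bundle $\cE=\OO_C(-\sum m_PP)^{\oplus n}$. If
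$H^1(C,\cE)\neq0$, take a nonzero section of $\cE^\vee\otimes\omega_C$. At a
general point $P$ it is nonzero on the direction $v$ of some tooth $\Theta_P$.
Enlarge $\cE$ by allowing a simple pole at $P$ in the direction $v$. By Serre
duality this lowers $h^1$. After doing so at the points of a finite set $S'$
disjoint from $S$, we have $H^1(C,\cE)=0$.

Put $U=C\setminus(S\cup S')$. We look for $g\in A_U^n$, $h_P\in A_P^n$ and
$\epsilon_P\in k[[s]]$ such that, in $(A_P^\circ)^n$,
\begin{equation}\label{eq:match}
g-\Delta_Ph_P=y_P\quad(P\in S),\qquad
g-\Theta_P(h_P,\epsilon_P)=0\quad(P\in S').
\end{equation}
The left hand sides define a map $\Psi:M_1[[s]]\to M_2[[s]]$, where
\[
M_1=\OO_C(U)^n\oplus\bigoplus_{S\cup S'}k[[w]]^n\oplus\bigoplus_{S'}k,
\qquad M_2=\bigoplus_{S\cup S'}k((w))^n .
\]
We have $\Psi=\Lambda+s\rho$, where $\Lambda$ is the coefficientwise extension of
a $k$-linear map $M_1\to M_2$ and $\rho$ does not increase distances. The
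cokernel of $M_1\to M_2$ is $H^1(C,\cE)=0$. Choose a linear section $\sigma$ and
extend it coefficientwise. Let $\mu_0$ be the right hand side of
\eqref{eq:match}. The contraction $\mu\mapsto\mu_0-s\rho(\sigma\mu)$ has a fixed
point $\mu$, and $\sigma\mu$ solves \eqref{eq:match}.

The vector $g$ gives a point of $Y(\cF_U)$. By Lemma~\ref{lem:perturb} and
Definition~\ref{def:tooth}, for every $P\notin U$ its image in $Y(\cF_P^\circ)$
comes from a point of $Y(\cF_P)$, and this point is in $\mathcal V_P$ when
$P\in S$. Apply Proposition~\ref{prop:fields} to the $n+m$ affine coordinates.
\end{proof}

\subsection{Two flexible charts}

\begin{lem}\label{lem:ball}
Let $X\subset\PP^r$ be an SRC variety over $k((s))$ and let $x\in X(k((s)))$.
There are a flexible chart of $Y=X_\cF$ and an integer $N$ such that, for all
$P$, every point of $X(k((w))((s)))$ congruent to $x$ modulo $s^N$ lies in the
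chart.
\end{lem}

\begin{proof}
Take $f_1,\dots,f_n$ as in Lemma~\ref{lem:kollar}. Choose \'etale coordinates $z$
centered at $x$ in which the derivatives of the $f_i$ at $0$ are the standard
basis vectors $e_i$. An affine neighborhood of $x$ which is \'etale over $\Aff^n$
is cut out in some $\Aff^n\times\Aff^m$ by $m$ equations with invertible Jacobian
in the last $m$ variables $z'$. After normalizing at $x$, they read
$z'=\ell(z)+H(z,z')$. For all large $c$, the substitution \eqref{eq:rescale} with
$A=k[[s]]$ and $\delta=s$ gives a chart with coordinates $y=s^{-e}z$, where
$e=c+a$. Its points are those where $z$ and $z'$ are small enough, so $N$ exists
once $c$ is fixed.

Evaluation at $0$ is a smooth map $\Hom(\PP^1,X)\to X$ at $f_i$. By the implicit
function theorem, $f_i$ extends to a family $f_{i,z}$ over a small polydisc such
that $f_{i,z}(0)$ has \'etale coordinates $z$. Let $\lambda$ be the coordinate of
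$\PP^1$. For $(z,\lambda)$ near the origin, the point $f_{i,z}(\lambda)$ is given
in $\Aff^n\times\Aff^m$ by convergent power series with linear part
$(z+\lambda e_i,\ell(z+\lambda e_i))$. Put $z=s^eh$ and $\lambda=s^e\mu$. If $c$
is large, this point lies in the chart over the ring $k[[s]]\langle h,\mu\rangle$
of restricted power series, with coordinates
\[
h+\mu e_i+s\rho_i(h,\mu),\qquad \rho_i\in k[[s]]\langle h,\mu\rangle^n .
\]
Now let $h\in A_P^n$ and $\epsilon\in k[[s]]$. Then $f_{i,s^eh}$ is a morphism
$\PP^1\to X$ defined over $A_P[1/s]$. Its value at $\lambda=s^e\epsilon/w$ is
therefore a point of $X(\cF_P)$. Its coordinates are given by the formula above
with $\mu=\epsilon/w\in A_P^\circ$. This is a tooth with direction $e_i$.
\end{proof}

\begin{lem}\label{lem:tube}
Suppose that $Y$ has a smooth projective model $\cY$ over $\OO$ whose special
fiber $Y_0$ is an SRC variety over $k(C)$, and let $\eta\in Y_0(k(C))$. There is
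a flexible chart of $Y$ such that a point of $Y(\cF_P^\circ)$ lies in it if and
only if it reduces to $\eta$ modulo $s$.
\end{lem}

\begin{proof}
Choose \'etale coordinates $z$ on $\cY$ vanishing at $\eta$. As before, a
neighborhood of $\eta$ has equations $z'=sc_0+\ell(z)+H(z,z')$ over $\OO$, where
$\eta$ is the origin of the special fiber and $H$ has only terms of degree at
least two. Putting $z=sy$ and $z'=sy'$ gives a chart with the stated points.

For almost all $P$, the model $\cY$ extends to a smooth projective $A_P$-scheme
with SRC closed fiber, and the $z$ are \'etale coordinates at $\eta(P)$. As in
Lemma~\ref{lem:kollar}, the derivatives $v$ of very free curves $f$ in the closed
fiber with $f(0)=\eta(P)$ span the tangent space. By smoothness of evaluation at
$0$, such an $f$ extends to $f_z:\PP^1_{A_P[[z]]}\to\cY$ such that
$f_z(\lambda)$ has \'etale coordinates
\[
z+\lambda\,\phi(z,\lambda),\qquad \phi\in A_P[[z,\lambda]]^n,\quad
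\phi(0,0)\equiv v \bmod (w,s).
\]
For $h\in A_P^n$ and $\epsilon\in k[[s]]$, the point
$f_{sh}(s\epsilon/w)\in Y(\cF_P)$ reduces to $\eta$. Its coordinates in the chart
are $h+(\epsilon/w)\,\phi(sh,s\epsilon/w)$. This is a tooth with direction $v$.
\end{proof}

\section{Finding rational curves from limits of sections}

In this section we prove Theorem~\ref{thm:limit}.

\subsection{Closing up a disc}

We first patch on the $u$-line, with $s=t$.

\begin{prop}\label{prop:cap}
Let $X\subset\PP^r$ be an SRC variety over $\hK$ and let $x\in X(\hK)$. There is
an integer $N(x)$ with the following property. If $\xi\in X(\Frac k[[u,t]])$ and
$\xi\equiv x\bmod t^{N(x)}$, then $\xi|_{u=0}\sim x$.
\end{prop}

\begin{proof}
Let $C=\PP^1$ with coordinate $u$, and let $s=t$, so that $\cF=\hK(u)$. Take the
chart and the integer $N(x)=N$ of Lemma~\ref{lem:ball}. The local points
$\xi_0=\xi$ and $\xi_\infty=x$ lie in the chart. For $P=0,\infty$, let
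$\mathcal V_P$ be the set of points of $X(\hK((w)))$ with the same
specialization at $w=0$ as $\xi_P$. Theorem~\ref{thm:patch} gives a point of
$X(\hK(u))$ in $\mathcal V_0$ and $\mathcal V_\infty$. It is a morphism
$g:\PP^1_{\hK}\to X$ with $g(0)=\xi|_{u=0}$ and $g(\infty)=x$.
\end{proof}

\subsection{Deforming a section}

Next we patch on $B$, with $s=u$. We write $F_P=k((w))$ for the completion of
$F$ at $P$.

\begin{prop}\label{prop:deform}
Let $X\subset\PP^r_F$ be an SRC variety, let $y\in X(F)$ and let $N\geq 1$. For
$P$ in a finite set $S\subset B$, let $x_P\in X(F_P)$ be $R$-equivalent to $y$
over $F_P$. Then there is $\xi\in X(k((u))(B))$ with $\xi|_{u=0}=y$ and
$\xi\equiv x_P\bmod w^N$ for all $P\in S$. In particular, some point of $X(F)$
satisfies these congruences.
\end{prop}

\begin{proof}
Let $C=B$ and $s=u$. Use the chart of Lemma~\ref{lem:tube} for $\cY=X_\OO$ and
$\eta=y$. We may enlarge $S$, taking $x_P=y$ at the new points. By
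Lemma~\ref{lem:kollar} there is $g_P:\PP^1_{F_P}\to X$ with $g_P(0)=x_P$ and
$g_P(\infty)=y$. Put
\[
\xi_P=g_P(w^M/u)\in X(\cF_P).
\]
This point reduces to $y$ modulo $u$, so it lies in the chart. For large $M$ it
is congruent to $x_P$ modulo $w^N$. Now apply Theorem~\ref{thm:patch}, and then
Lemma~\ref{lem:constructible}(1).
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm:limit}}

The implication $(1)\Rightarrow(2)$ is Proposition~\ref{prop:deform} with
$S=\{b\}$, the implication $(2)\Rightarrow(3)$ is trivial, and
$(3)\Rightarrow(1)$ is Proposition~\ref{prop:cap}. \qed

\begin{cor}\label{cor:closed}
Let $X\subset\PP^r_F$ be an SRC variety and $x\in X(\hK)$. The points of $Q_V(k)$
which represent a point $R$-equivalent to $x$ form a countable union of closed
subsets.
\end{cor}

\begin{proof}
Write $F$ as an increasing union of finite dimensional subspaces $V_i$. By
Theorem~\ref{thm:limit} and Lemma~\ref{lem:constructible}(2), the set in question
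is the union of the projections to $Q_V$ of the closed sets
\[
\{(q,q')\in Q_V\times\overline{Q_{V_i}(x,N(x))}\ :\ q\wedge q'=0\}.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:lift} using weak approximation}

We need the following statement, for an arbitrary algebraically closed field of
constants. It is proved in the Appendix. See Remark~\ref{rem:credit} for its
attribution.

\begin{thm}[Weak approximation]\label{thm:wa}
If $X$ is an SRC variety over $F=k(B)$, then $X(F)$ is dense in $X(\hK)$.
\end{thm}

The idea is to replace the $R$-equivalence in $Z$ by a degenerating family of
sections. A single section can be lifted to $X$ with a prescribed jet. So the
family can be lifted after a finite extension of its parameter field, and such
an extension does no harm in Theorem~\ref{thm:limit}.

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Let $Z^\circ\subset Z$ be a dense open set over which $\pi$ is smooth with SRC
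fibers. Since the class of $x$ is Zariski dense, we may assume that
$\pi(x)\in Z^\circ$. Choose $F=k(B)\subset K$ over which all the data are
defined, and fix projective embeddings of $X$ and $Z$.

Put $N=N(x)$. As $\pi$ is smooth at $x$, it has a local section through $x$ given
by convergent power series over $\hK$. Hence there is an integer $M$ with the
following property. For every field $k'\supset k$, every point of $Z(k'((t)))$
congruent to $\pi(x)$ modulo $t^M$ lies in $Z^\circ$ and lifts to a point of
$X(k'((t)))$ congruent to $x$ modulo $t^N$.

By Proposition~\ref{prop:deform} for $Z$, there is $\zeta\in Z(k((u))(B))$ with
\[
\zeta|_{u=0}=z,\qquad \zeta\equiv\pi(x)\bmod t^M .
\]
Let $\Omega$ be an algebraic closure of $k((u))$. The fiber $X_\zeta$ is an SRC
variety over $\Omega(B)$, and it has an $\Omega((t))$-point congruent to $x$
modulo $t^N$. By Theorem~\ref{thm:wa} over $\Omega$, it has an $\Omega(B)$-point
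$\xi$ with the same property. This point is defined over $L(B)$ for a finite
extension $L$ of $k((u))$, and $L=k((u'))$ because $k$ is algebraically closed.
Put $x'=\xi|_{u'=0}\in X(F)$. Then $\pi(x')=z$, and $x'\sim x$ by
Theorem~\ref{thm:limit}.

If $Z$ is $R$-trivial, it follows that $X_z(K)/R\to X(K)/R$ is surjective for
every $z\in Z(K)$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trivial}]
Case (2) follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:kollar}(3).

By Theorem~\ref{ghs}, smooth quadrics of positive dimension, Severi--Brauer
varieties and del Pezzo surfaces over $K$ have rational points. So they are
$K$-rational, and hence $R$-trivial, except possibly for del Pezzo surfaces of
degree at most $4$. By Theorem~\ref{thm:lift}, conic bundle surfaces over $\PP^1$
are therefore $R$-trivial. The blow-up of a del Pezzo surface of degree $4$ at a
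general $K$-point is a cubic surface containing a line, hence a conic bundle
over $\PP^1$. So these surfaces are $R$-trivial too.

Case (1) now follows by induction on $m$, using the fiber over a general
$K$-point of $X_{m-1}$. For (3), an SRC surface is geometrically rational. It is
thus birational to a conic bundle over a conic or to a del Pezzo surface of
Picard rank one \cite{Isk79}. The conic bundles and the del Pezzo surfaces of
degree at least $4$ were treated above.
\end{proof}

\section{Proof of Theorem~\ref{thm:dichotomy} using double covers}

\subsection{Idea and set-up}

Let $x,y\in X(K)$, and choose $F=k(B)$ over which $X\subset\PP^r$, $x$ and $y$
are defined. We put $x$ and $y$ on the two sheets over $b$ of a double cover of
$B$. The cover can be made reducible in two ways, and in a common further
degeneration the same component is reached once from the sheet of $x$ and once
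from the sheet of $y$.

Consider the polynomial
\[
G=z^2-(t+\beta)z+\alpha t
\]
with parameters $\alpha,\beta$. It has roots
$\theta_0,\theta_1\in k[\alpha,\beta,\beta^{-1}][[t]]$ with constant terms $0$
and $\beta$. It splits on two lines of the $(\alpha,\beta)$-plane:
\begin{align*}
L_0&=\{\alpha=0\}: & G&=z(z-t-\beta), & \theta_0&=0,\\
L_1&=\{\alpha=\beta\}: & G&=(z-\beta)(z-t), & \theta_1&=\beta .
\end{align*}
At the origin $G=z(z-t)$. Both $\theta_0|_{L_0}$ and $\theta_1|_{L_1}$ specialize
there to the root $0$.

Let $\Omega$ be an algebraic closure of $k(\alpha,\beta)$. The separable
quadratic extension of $\Omega(t)$ defined by $G$ has a branch point which is not
defined over $k$. So it is not contained in $\Omega(B)$, and $\Omega(B)[z]/(G)$
is a field. The Weil restriction of $X$ from this field to $\Omega(B)$ is an SRC
variety. Let $N\geq N(x),N(y)$. Theorem~\ref{thm:wa} gives
$\xi\in X(\Omega(B)[z]/(G))$ with
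\begin{equation}\label{eq:ends}
\xi(\theta_0)\equiv x,\qquad \xi(\theta_1)\equiv y \pmod{t^N}.
\end{equation}

Let $W$ be the normalization of the $(\alpha,\beta)$-plane in a finite extension
of $k(\alpha,\beta)$ over which $\xi$ is defined. Then $\xi$ is a rational map to
$X$ from the integral $F$-surface
\[
\cC=\{G=0\}\subset W_F\times\Aff^1 .
\]
Fix $o\in W$ over the origin, and let $c\in\cC(F)$ be the point $(o,z=0)$. The
map $\cC\to W_F$ is \'etale at $c$, so $\cC$ is normal there. For $j=0,1$ choose
an irreducible curve $W_j\subset W$ over $L_j$ passing through $o$. Let
$\Sigma_j\subset\cC$ be the curve $z=\theta_j$ over $W_j$. Both curves pass
through $c$.

As $\cC$ is normal at $c$, the map $\xi$ is defined at the generic point of
$\Sigma_j$. Represent it by a tuple $\xi^{(j)}$ of regular functions on $\cC$
which do not all vanish on $\Sigma_j$. The restriction of this tuple to
$\Sigma_j\cong(W_j)_F$ gives a morphism
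\[
q_j:T_j\to Q_{V_j}
\]
for some $V_j$, where $T_j$ is the smooth projective model of $W_j$. Let
$o_j\in T_j$ be a point over $o$.

\subsection{Step 1: The two families start in the classes of $x$ and $y$}

\begin{lem}\label{lem:step1}
For general $a\in T_0(k)$ we have $q_0(a)\sim x$. For general $a\in T_1(k)$ we
have $q_1(a)\sim y$.
\end{lem}

\begin{proof}
The two proofs are the same, so take $j=0$. The tuple $\xi^{(0)}(\theta_0)$ is a
Laurent series in $t$ with coefficients in $\OO(W)[\beta^{-1}]^{r+1}$. Let
$W^\circ\subset\{\beta\ne0\}$ be the dense open set where its leading coefficient
is nonzero. The first congruence in \eqref{eq:ends} holds at every point of
$W^\circ$.

Let $a\in W_0(k)$ be general, so that $\beta(a)\neq0$. Choose an arc
$\Spec k[[u]]\to W$ centered at $a$ with generic point in $W^\circ$. The pull-back
of $\xi^{(0)}(\theta_0)$ has entries in $k[[u,t]][1/t]$, and it defines a point of
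$X$ congruent to $x$ modulo $t^N$. At $u=0$ it becomes the value of $\xi^{(0)}$
at the point of $\Sigma_0$ over $a$. This value is nonzero and represents
$q_0(a)$. Now apply Proposition~\ref{prop:cap}.
\end{proof}

\subsection{Step 2: Connecting the two limits}

\begin{lem}\label{lem:step2}
There are a connected reduced projective $k$-scheme $E$, a morphism $q:E\to Q_V$
for some $V$, and points $e_0,e_1\in E(k)$, such that $q(e_j)$ and $q_j(o_j)$
represent the same point of $X(F)$.
\end{lem}

\begin{proof}
Let $(A,\fm)$ be the completed local ring of $W$ at $o$. It is a normal domain.
The completed local ring of $\cC$ at $c$ is
\[
F\hot A=\varprojlim F\otimes_kA/\fm^i .
\]
Represent $\xi$ by regular functions $(\xi_0,\dots,\xi_r)$ on $\cC$. Choose a
$k$-basis $(f_l)$ of $F$ and write $\xi_i=\sum_l f_l\otimes a_{il}$ in $F\hot A$,
where $a_{il}\in A$ tends to $0$ with $l$. Let $I\subset A$ be the nonzero ideal
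generated by all the $a_{il}$. Let $W'\to\Spec A$ be its blow-up and let $E$ be
the reduced closed fiber. It is connected by Zariski's main theorem.

By the Artin--Rees lemma, all but finitely many $a_{il}$ lie in $\fm I$. So the
$\xi_i$ have classes in $V\otimes_k I/\fm I$ for some finite dimensional
$V\subset F$. The $a_{il}$ generate $\OO_E(1)$, so these classes define a
morphism $q$ from $E$ to the projective space of tuples in $V^{r+1}$. If $\Phi$
is a homogeneous equation of $X$ of degree $d$, then reducing $\Phi(\xi)=0$ in
$F\otimes_k I^d/\fm I^d$ gives $\Phi(q)=0$. Thus $q$ maps to $Q_V$.

The branch of $T_j$ at $o_j$ is an arc $\Spec k[[u]]\to\Spec A$, whose generic
point goes to a prime of height one. The blow-up is an isomorphism at such a
prime, so the arc lifts to $W'$. Let $e_j\in E$ be its center, let $A'$ be the
completed local ring of $W'$ at $e_j$, and let $g\in I$ generate $IA'$. By
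Artin--Rees again, $a_{il}/g$ tends to $0$ in $A'$. So $\xi/g$ is a tuple in
$F\hot A'$, and its value at the closed point is the nonzero tuple $q(e_j)$.

We have $\xi^{(j)}\wedge\xi=0$, and $g$ is not a zero divisor in the flat
$A'$-algebra $F\hot A'$. Hence $\xi^{(j)}\wedge(\xi/g)=0$. Restrict this identity
to the arc. The induced $F[[u]]$-point of $\cC$ is the branch of $\Sigma_j$,
because $\cC\to W_F$ is \'etale at $c$. So the restriction of $\xi$ to this
branch is given by the tuple $\xi/g$, and its specialization at $u=0$ is
$q(e_j)$. By definition of $q_j$, this specialization is also $q_j(o_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
The points $e_0$ and $e_1$ are joined by a chain of irreducible curves in $E$.
Normalize these curves. By Lemmas~\ref{lem:step1} and~\ref{lem:step2}, the points
$x$ and $y$ are then joined by a chain in which each link is either an
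$R$-equivalence or a pair of $k$-points of a family $T\to Q_V$, with $T$ a smooth
projective connected $k$-curve. Both kinds of links are given by constant
curves. This proves (1).

Now let $k$ be uncountable. Then $|X(K)/R|\le|K|=|k|$. Suppose that the
inequality is strict, and let $T\to Q_V$ be a family as above. By
Corollary~\ref{cor:closed}, the preimage in $T(k)$ of an $R$-equivalence class is
either countable or all of $T(k)$. Fewer than $|k|$ countable sets cannot cover
$T(k)$. So all of $T(k)$ lies in one class. Hence every link of the chain is an
$R$-equivalence, and $x\sim y$.
\end{proof}

\section{Appendix: A proof of Theorem~\ref{thm:wa}}

By Proposition~\ref{prop:deform}, it is enough to show that every $x\in X(\hK)$
is $R$-equivalent to a point of $X(F)$. We may assume that $x\in X(K)$. Then $x$
is defined over a finite separable extension $F'=F(\theta)\subset K$. As in
\cite{GHS03} and \cite{dJS03}, we move this cover until the sheet carrying $x$
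splits off.

\subsection{A pencil of covers}

Let $S\subset B$ be a finite set containing $b$, outside which $X$ has a smooth
projective model $\cX$ with SRC fibers. Let $G_0\in F[z]$ be the product of the
minimal polynomial of $\theta$ with a monic linear factor prime to it. Then $G_0$
is separable and $F[z]/(G_0)=F'\times F$. For each $P\in S$ it has a root
$\theta_P\in F_P$, and we take $\theta_b=\theta$.

Choose $h\in F$ close to $\theta_P$ for all $P\in S$. Likewise, choose a monic
polynomial over $F$ of degree $\deg G_0-1$ which is close to $G_0/(z-\theta_P)$
for all $P\in S$. Let $G_1$ be its product with $z-h$, and put
\[
G_u=G_0+u(G_1-G_0).
\]
Let $D_P=k[u][[w]][1/w]$. If the approximations are good enough, then $G_1$ is
separable and, for $P\in S$, Newton's method gives a root of $G_u$ in
$D_P[z]/(G_0)$ which is close to $z$ and equal to $z$ at $u=0$. This root defines
a homomorphism
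\begin{equation}\label{eq:krasner}
D_P[z]/(G_u)\longrightarrow D_P[z]/(G_0).
\end{equation}
It is an isomorphism, since its matrix is close to the identity. For $P=b$,
composing with $z\mapsto\theta$ gives a root $\theta(u)\in D_b$ of $G_u$ close to
$\theta$. By uniqueness of nearby roots, $\theta(0)=\theta$ and $\theta(1)=h$.

\subsection{Lifting the general member}

Use the notation of \S\ref{sec:patching} with $C=B$ and $s=u$. Let $\cY$ be the
Weil restriction of $X$ along the finite \'etale algebra $\OO[z]/(G_u)$, and let
$Y$ be its generic fiber. The special fiber is an SRC variety whose set of
$F$-points is $X(F')\times X(F)$. Choose $x_0\in X(F)$ by Theorem~\ref{ghs}.

\begin{lem}\label{lem:local}
After replacing $x$ by a point of $X(F')$ in the same $R$-equivalence class over
$\hK$, there is for every $P\in B$ a point $\xi_P\in Y(\cF_P)$ reducing to
$\eta=(x,x_0)$. We can take $\xi_b$ to have the value $x$ at the root
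$\theta(u)$.
\end{lem}

\begin{proof}
For $P\in S$, transport the constant point $\eta$ by \eqref{eq:krasner}. This
gives the last assertion too. Let $S_1$ be the finite set of $P\notin S$ where
$G_u$ is not integral or the discriminant of $G_0$ is not a unit. For
$P\notin S\cup S_1$, the algebra $A_P[z]/(G_u)$ is finite \'etale over $A_P$, and
$\eta$ lifts because $\cX$ is smooth and proper. These constructions work for any
$x\in X(F')$.

Let $P\in S_1$. For large $a$, the subring $D=A_P[w^az]$ of
$A_P[1/w][z]/(G_u)$ is finite and free over $A_P$, and $D/uD$ is a lattice in
$F_P[z]/(G_0)$. Choose \'etale coordinates on $\cX$ near $x_0(P)$ which vanish on
$x_0$. Suppose that $x$ is close enough to $x_0$ at all places of $F'$ over $P$.
Then the coordinates of $\eta$ lie in $w(D/uD)$. Lift them to $wD$. By Hensel's
lemma we get a point of $\cX(D)$ reducing to $\eta$ modulo $u$, as required.

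It remains to make $x$ close to $x_0$ at the places over $S_1$. At these places
$x$ and $x_0$ are $R$-equivalent by Lemma~\ref{lem:kollar}(3). So
Proposition~\ref{prop:deform}, applied over $F'$, gives a point of $X(F')$ which
is close to $x_0$ at these places and close to $x$ in $X(\hK)$. Since classes are
open, it can replace $x$.
\end{proof}

Put $N=N(x)$. By Lemma~\ref{lem:tube} and Theorem~\ref{thm:patch}, there is a
point of $Y(\cF)$ whose value at $\theta(u)$ is congruent to $x$ modulo $t^N$.
This value is a point of $X$ over the field
$k((u))(B)(\theta(u))\subset k((u))((t))$.

\subsection{Specializing to the reducible member}

Let $\Omega$ be an algebraic closure of $k(u)$. The subfield
$\Omega(B)(\theta(u))$ of $\Omega((t))$ is the function field of a curve over
$\Omega$. Lemma~\ref{lem:constructible}(1), applied to this curve, shows that $X$
has a point $\xi$ over this field with $\xi\equiv x\bmod t^N$. It is defined over
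$k(T\times B)(\theta(u))$, where $T$ is a smooth projective curve which is finite
over the $u$-line.

Choose a point of $T$ over $u=1$, with local parameter $u'$. Since
$\theta(u)\in D_b$, we have
\[
k(T\times B)(\theta(u))\subset\Frac k[[u',t]] .
\]
So $\xi|_{u'=0}\sim x$ by Proposition~\ref{prop:cap}. On the other hand, the
$u'$-adic valuation of $k(T\times B)$ has residue field $F$, and $\theta(u)$
reduces to the simple root $h\in F$ of $G_1$. By Hensel's lemma, adjoining
$\theta(u)$ does not enlarge the residue field. Hence $\xi|_{u'=0}\in X(F)$,
which finishes the proof. \qed

\end{document}
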